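\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\providecommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{On the convergence of the method of reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short, self-contained proof of the theorem of Laurent, Legendre and Salomon on the method of reflections: when the single-object problems define orthogonal projections, the sequential form and the averaged parallel form of the method converge unconditionally. The argument consists in using Pythagoras' identity twice. Applied to the approximations, it shows that the reflections are square-summable. Applied to the difference of two delayed copies of the approximations, it shows that they form a Cauchy sequence. No convergence theorem for projections is quoted, and nothing is assumed about the relative position of the subspaces involved.
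\end{abstract}

\tableofcontents

\section{Introduction}
The method of reflections goes back to the study, published by Smoluchowski in 1911 \cite{Smo11}, of several spheres moving slowly through a viscous fluid. To solve a linear boundary value problem outside a collection of objects, one starts from a field which ignores them and keeps adding corrections, the \emph{reflections}, each of which restores the boundary condition on one object and disturbs it on the others. The objects may be visited in turn, which gives the \emph{sequential} form of the method, or all at once, which gives its \emph{parallel} form.

Luke \cite{Luk89} recognised that, for the mobility problem of Stokes flow, each correction is an orthogonal projection, and deduced the convergence of the sequential form. H\"ofer and Vel\'azquez \cite{HV18} later used projections to study the parallel form, and Park \cite{Par26} has recently analysed two-level variants. The general result is due to Laurent, Legendre and Salomon \cite[Theorems 4.1 and 4.2]{LLS21}: whenever the projections are orthogonal, the sequential form converges, and so does the parallel form once its corrections are averaged. Their proof derives an error propagation operator $T$ for each form. It then quotes the theorem of von Neumann \cite{vN49} and Halperin \cite{Hal62} on alternating projections, and its counterpart for averaged projections, which contain all of the analysis.

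The two shortest proofs of Halperin's theorem known to us begin in the same way, by deducing from Pythagoras' identity that $T^{k+1}x-T^kx$ tends to zero. Each then needs a second argument of another kind. The first proof, built on a lemma of Kakutani (see \cite{NS06,Gin18}), determines the fixed points of the adjoint of $T$, deduces the closure of the range of $Id-T$, and concludes by density. The second, due to Baillon, Bruck and Reich \cite{BBR78}, shows that $\norm{T^{k+p}x+T^kx}$ is monotone in $k$, computes its limit, and obtains a Cauchy sequence from uniform convexity; the fixed points of $T$ must then be determined. A longer direct estimate, which also covers quasi-periodic orders, was given by Sakai \cite{Sak95}.

In the present note, we observe that the common first step is enough, provided it is used twice. By superposition, the difference of two delayed copies of the iteration is again an iteration of the same type. It tends to zero, and Pythagoras' identity written for it \emph{is} the Cauchy estimate. The operator $T$, its adjoint and its fixed points never appear, and neither a density nor a convexity argument is needed. The idea of comparing an orbit with a delayed copy of itself belongs to \cite{BBR78}, and our argument should be seen as a streamlining of theirs (see Remark~\ref{rem:BBR}). The two proofs just described being already short, what is saved over them amounts to a few steps.

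We proceed in two stages. Section~\ref{sec:form} recalls the method and the hypotheses of \cite{LLS21}, and reduces them to two orthogonality relations. Section~\ref{sec:conv} proves the convergence of both forms, and ends with the rate of convergence and two examples. The conditional result of \cite{LLS21} for mixed Dirichlet and Neumann conditions, which lies outside the orthogonal setting, is not considered here.

\section{General formulations}\label{sec:form}
We keep the notation of \cite{LLS21}. Let $\Omega$ be an open subset of $\mathbb{R}^d$, bounded or not, containing $N$ bounded smooth objects $O_1,\dots,O_N$ with pairwise disjoint closures. The problem to be solved, assumed to be well-posed, is
\begin{equation}\label{bvp}
\mathcal{L}u=f\text{ in }\Omega\setminus\cup_{j=1}^N\overline{O_j},\qquad\mathcal{B}_ju=b_j,\ j=1,\dots,N,\qquad\mathcal{B}_0u=0.
\end{equation}
All the operators are linear, $\mathcal{B}_j$ acts on $\partial O_j$, and $\mathcal{B}_0$ expresses the condition on $\partial\Omega$ or at infinity.

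The method starts from a field $u^{(0)}$ such that $\mathcal{L}u^{(0)}=f$ in $\Omega$ and $\mathcal{B}_0u^{(0)}=0$. During the $k$th cycle, it computes $N$ reflections $u_i^{(k)}$, satisfying $\mathcal{L}u_i^{(k)}=0$ in $\Omega\setminus\overline{O_i}$, $\mathcal{B}_0u_i^{(k)}=0$, and a condition on $\partial O_i$. For the sequential form, this condition and the update are, for $k\geq1$,
\begin{equation}\label{seq}
\left\{\begin{aligned}
&\textstyle\mathcal{B}_iu_i^{(1)}=b_i-\mathcal{B}_i\big(u^{(0)}+\sum_{j<i}u_j^{(1)}\big),\\
&\textstyle\mathcal{B}_iu_i^{(k+1)}=-\mathcal{B}_i\big(\sum_{j>i}u_j^{(k)}+\sum_{j<i}u_j^{(k+1)}\big),\\
&\textstyle u^{(k)}=u^{(k-1)}+\sum_{j=1}^Nu_j^{(k)}.
\end{aligned}\right.
\end{equation}
For the averaged parallel form, they are
\begin{equation}\label{par}
\left\{\begin{aligned}
&\textstyle\mathcal{B}_iu_i^{(1)}=b_i-\mathcal{B}_iu^{(0)},\\
&\textstyle\mathcal{B}_iu_i^{(k+1)}=-\mathcal{B}_i\big(\frac1N\sum_{j=1}^Nu_j^{(k)}-u_i^{(k)}\big),\\
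&\textstyle u^{(k)}=u^{(k-1)}+\frac1N\sum_{j=1}^Nu_j^{(k)}.
\end{aligned}\right.
\end{equation}

\subsection{The orthogonal setting}\label{sec:setting}
The hypotheses of \cite{LLS21} are as follows. A real Hilbert space $H$ of fields on $\Omega$ contains $u^{(0)}$ and a lifting $g$ of the boundary data, that is, $\mathcal{B}_jg=b_j$ for $j=1,\dots,N$ and $\mathcal{B}_0g=0$. For any $i$ in $\{1,\dots,N\}$ and $y$ in $H$, the problem
\begin{equation}\label{trans}
\mathcal{L}w=\mathcal{L}y\text{ in }\Omega\setminus\overline{O_i},\qquad\mathcal{L}w=0\text{ in }O_i,\qquad\mathcal{B}_iw=0,\qquad\mathcal{B}_0w=0,
\end{equation}
completed with transmission conditions across $\partial O_i$, has a unique solution $w$ in $H$. The map $y\mapsto w$ is the \emph{orthogonal} projection $P_{M_i}$ onto a closed subspace $M_i$, and we set $V_i=M_i^\perp$. The analogous problem involving all the objects gives the orthogonal projection $P_M$ onto $M=\cap_{j=1}^NM_j$, and we set $V=M^\perp$.

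Thus the elements of $M$ satisfy the homogeneous boundary conditions, and those of $V$ solve the homogeneous equation in the perforated domain. The field
\begin{equation}\label{sol}
u^*=P_Vg+P_Mu^{(0)}=g+P_M(u^{(0)}-g)
\end{equation}
differs from $g$ by an element of $M$ and from $u^{(0)}$ by an element of $V$. It is therefore the solution to \eqref{bvp}, extended to $\Omega$.

If $\mathcal{B}_0y=0$, then \eqref{trans} shows that $r=P_{M_i}y-y$ solves the $i$th single-object problem with the condition $\mathcal{B}_ir=-\mathcal{B}_iy$. We call $r$ the \emph{reflection of $y$ on the $i$th object}. It satisfies
\begin{equation}\label{refl}
r\in V_i\quad\text{and}\quad y+r\in M_i.
\end{equation}
Once $b_i$ is replaced by $\mathcal{B}_ig$, each boundary condition in \eqref{seq} and \eqref{par} has the form $\mathcal{B}_ir=-\mathcal{B}_iy$. As in \cite{LLS21}, we extend $u_i^{(k)}$ to $\Omega$ by identifying it with the reflection of the corresponding field $y$.

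The proof uses nothing from this setting but \eqref{sol} and \eqref{refl}. In particular, $M_1,\dots,M_N$ may be arbitrary closed subspaces, and the sum $\sum_{j=1}^NV_j$ need not be closed.

\subsection{An algebraic property of the reflections}
For $k\geq1$ and $i$ in $\{1,\dots,N\}$, set
\[
z_i^{(k)}=\begin{cases}
u^{(k-1)}-g+\sum_{j\leq i}u_j^{(k)}&\text{for the sequential form,}\\[2pt]
u^{(k-1)}-g+u_i^{(k)}&\text{for the averaged parallel form.}
\end{cases}
\]
The next result, a counterpart of \cite[Lemma 3.1]{LLS21}, says that each reflection does restore its own boundary condition.

\begin{lemma}\label{lem:alg}
For both forms of the method, one has $u_i^{(k)}\in V_i$ and $z_i^{(k)}\in M_i$.
\end{lemma}
\begin{proof}
Let $y_i^{(k)}$ be the field of which $u_i^{(k)}$ is the reflection. One reads from \eqref{seq}, or from \eqref{par}, that
\[
y_i^{(1)}+u_i^{(1)}=z_i^{(1)}\quad\text{and}\quad y_i^{(k+1)}+u_i^{(k+1)}=z_i^{(k+1)}-z_i^{(k)}.
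\]
Both claims then follow from \eqref{refl}.
\end{proof}

\section{Convergence analysis in the orthogonal setting}\label{sec:conv}

\subsection{An energy identity}
Let $M_1,\dots,M_N$ be closed subspaces of a Hilbert space, with intersection $M$, and extend their numbering periodically by $M_{n+N}=M_n$. We call a sequence $(x_n)_{n\geq0}$ a \emph{chain} if
\[
\forall n\geq1,\quad x_n\in M_n\quad\text{and}\quad r_n:=x_n-x_{n-1}\in M_n^\perp.
\]
These conditions are linear and periodic. Hence the difference of two chains is a chain, and so is $(x_{n+p})_{n\geq0}$ when $p$ is a multiple of $N$. The following statement is the theorem of von Neumann and Halperin.

\begin{lemma}\label{lem:chain}
Every chain $(x_n)_{n\geq0}$ converges in norm to $P_Mx_0$.
\end{lemma}
\begin{proof}
Summing Pythagoras' identity $\norm{x_{n-1}}^2=\norm{x_n}^2+\norm{r_n}^2$, we find that every chain satisfies
\begin{equation}\label{energy}
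\norm{x_0}^2=\lim_{n\to+\infty}\norm{x_n}^2+\sum_{n\geq1}\norm{r_n}^2.
\end{equation}
In particular, $r_n$ tends to zero. Let $p<q$ be multiples of $N$. The chain $(x_{n+q}-x_{n+p})_{n\geq0}$ also tends to zero, its $n$th term being $r_{n+p+1}+\dots+r_{n+q}$, a sum of a fixed number of increments. For this chain, \eqref{energy} reads
\begin{equation}\label{cauchy}
\norm{x_q-x_p}^2=\sum_{n\geq1}\norm{r_{n+q}-r_{n+p}}^2\leq4\sum_{n>p}\norm{r_n}^2.
\end{equation}
The right-hand side is the tail of a convergent series, so $(x_{kN})_{k\geq0}$ is a Cauchy sequence. As $r_n$ tends to zero, the whole chain converges to its limit $x$.

Each $M_i$ contains a subsequence of the chain, so that $x\in M$. Each $r_n$ is orthogonal to $M$, hence so is $x-x_0$. This means that $x=P_Mx_0$.
\end{proof}

\begin{remark}\label{rem:BBR}
Identity \eqref{energy} is classical, and underlies the Parseval formulas for Kaczmarz's algorithm \cite{KM01,JST19}. With $\ell=\lim_n\norm{x_n}$, the argument of \cite{BBR78} establishes that $\norm{x_p+x_q}\geq2\ell$, and the parallelogram law then leads to the same upper bound as in \eqref{cauchy}. Our only change is to work with the difference instead of the sum. This lets \eqref{energy}, which has to be proved in any case, do the work of both of these steps.
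\end{remark}

\subsection{Sequential form}
We can now prove \cite[Theorem 4.1]{LLS21}.

\begin{theorem}\label{thm:seq}
In the setting of Subsection~\ref{sec:setting}, the approximations $u^{(k)}$ defined by \eqref{seq} converge to $u^*$ in $H$.
\end{theorem}
\begin{proof}
Set $x_0=u^{(0)}-g$ and $x_{(k-1)N+i}=z_i^{(k)}$. Then $x_{kN}=u^{(k)}-g$ and $r_{(k-1)N+i}=u_i^{(k)}$, so that this sequence is a chain by Lemma~\ref{lem:alg}. By Lemma~\ref{lem:chain} and \eqref{sol}, $u^{(k)}-g$ tends to $P_M(u^{(0)}-g)=u^*-g$.
\end{proof}

\subsection{Parallel form}
The same lemma yields \cite[Theorem 4.2]{LLS21} when it is used in a product space, a device due to Pierra \cite{Pie84}.

\begin{theorem}\label{thm:par}
In the setting of Subsection~\ref{sec:setting}, the approximations $u^{(k)}$ defined by \eqref{par} converge to $u^*$ in $H$.
\end{theorem}
\begin{proof}
Equip $H^N$ with the Hilbert norm $\big(\frac1N\sum_{i=1}^N\norm{y_i}^2\big)^{1/2}$ and set
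\[
x_{2k}=(u^{(k)}-g,\dots,u^{(k)}-g),\qquad x_{2k+1}=(z_1^{(k+1)},\dots,z_N^{(k+1)}).
\]
By Lemma~\ref{lem:alg}, $x_{2k+1}$ belongs to $M_1\times\dots\times M_N$, and $r_{2k+1}=(u_1^{(k+1)},\dots,u_N^{(k+1)})$ is orthogonal to this subspace. For $k\geq1$, $x_{2k}$ belongs to the diagonal of $H^N$. The increment $r_{2k}$ is orthogonal to the diagonal, since its components $\frac1N\sum_{j=1}^Nu_j^{(k)}-u_i^{(k)}$ add up to zero.

We thus have a chain for two closed subspaces, whose intersection is $\{(w,\dots,w)\,|\,w\in M\}$. By Lemma~\ref{lem:chain}, it converges to the projection of $x_0$ onto this intersection, every component of which is $P_M(u^{(0)}-g)=u^*-g$.
\end{proof}

\subsection{Rate of convergence}
The proof of the theorems is complete. We add that a single use of Pythagoras' identity suffices, and gives a linear rate, when the error is controlled by the residuals on the individual objects. By this we mean that there is a constant $C\geq1$ such that
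\begin{equation}\label{stab}
\forall y\in H,\quad\dist(y,M)\leq C\max_{1\leq i\leq N}\dist(y,M_i).
\end{equation}
This condition is known as linear regularity, and the argument below is the usual one (see \cite{BB96}).

\begin{proposition}\label{prop:rate}
If \eqref{stab} holds, then both forms of the method satisfy
\[
\forall k\geq0,\quad\norm{u^{(k+1)}-u^*}^2\leq\Big(1-\frac1{NC^2}\Big)\norm{u^{(k)}-u^*}^2.
\]
\end{proposition}
\begin{proof}
Set $\varepsilon_k=\norm{u^{(k)}-u^*}$ and $s_k=\sum_{j=1}^N\norm{u_j^{(k+1)}}^2$. Since $u^{(k)}-u^*\in V$ and $u^*-g\in M$, one has
\[
\varepsilon_k=\dist(u^{(k)}-g,M)\quad\text{and}\quad\varepsilon_k^2-\varepsilon_{k+1}^2=\norm{u^{(k)}-g}^2-\norm{u^{(k+1)}-g}^2.
\]
By Pythagoras' identity along the chains built above, the last quantity equals $s_k$ for the sequential form, and is at least $s_k/N$ for the averaged parallel form. The squared distance from $u^{(k)}-g$ to the point $z_i^{(k+1)}$ of $M_i$ is at most $Ns_k$ in the first case, and at most $s_k$ in the second. In both cases, \eqref{stab} gives $\varepsilon_k^2\leq NC^2(\varepsilon_k^2-\varepsilon_{k+1}^2)$.
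\end{proof}

\subsection{Practical examples}
Consider the two problems for the Laplace operator treated in \cite[Subsection 4.2]{LLS21}. The domain $\Omega$ is bounded, and $H=H^1_0(\Omega)$ is normed by the $L^2$-norm of the gradient. The subspace $M_i$ consists of the functions which vanish in $O_i$ for Dirichlet conditions, and of those which are constant in $O_i$ for conditions of the fourth type.

Condition \eqref{stab} follows here from a standard cut-off argument (see \cite{Par26} for a quantitative version). Let $\chi_j$ be a smooth compactly supported function, equal to $1$ on $O_j$ and to $0$ on the other objects. For $y$ in $H$, the function $y-\sum_{j=1}^N\chi_jP_{V_j}y$ coincides with $P_{M_i}y$ in $O_i$ for every $i$, and therefore belongs to $M$. Multiplication by $\chi_j$ is bounded on $H$ by Poincar\'e's inequality, so that, for some constant $c$,
\[
\dist(y,M)\leq\sum_{j=1}^N\norm{\chi_jP_{V_j}y}\leq c\sum_{j=1}^N\dist(y,M_j).
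\]
Proposition~\ref{prop:rate} then gives the linear convergence of both forms, without recourse to an integral representation.

\end{document}
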